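\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Step[1]{\par\medskip\noindent {\sc Step~#1.}\quad}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Prof{{\mathcal P}}
\newcommand\Bset{{\mathcal B}}
\newcommand\Core{{\mathcal C}}
\newcommand\Lop{{\mathcal L}}
\newcommand\jy{\langle y\rangle}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[Infinite-time blowup and the threshold of scattering]{Infinite-time blowup and the threshold of scattering for a Schr\"o\-din\-ger equation with nonlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

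\begin{abstract}
We study the long-time behavior of the solutions of
\[
u_t = i \Delta u + | u |^\alpha u \quad \mbox{on $\R^N $.}
\]
For every $H^1$-subcritical power $\alpha>\frac 2N$, we construct $H^1$ solutions that are global and blow up in infinite time. When $\frac 2N<\alpha<\frac 4N$, we show that infinite-time blowup is what separates scattering from finite-time blowup. More precisely, for initial values $Ae^{ib|x|^2/4}\phi$, where $\phi$ is a smooth nonvanishing profile and $b$ is large, there is a unique critical amplitude $A_*$. The solution scatters if $A<A_*$, blows up in infinite time if $A=A_*$, and blows up in finite time if $A>A_*$. The threshold is a Lipschitz function of $\phi$, and the blow-up time behaves like $(A-A_*)^{-\frac{2}{N\alpha-2}}$. When $\alpha\le \frac 2N$, the threshold disappears and all these solutions blow up in finite time.

No assumption is made on the set where $|\phi|$ is maximal. The proof relies on an almost monotonicity property of $\Delta(|v|^{-\alpha})$, where $v$ is the pseudo-conformal transform of $u$, and on high-order estimates in a weighted modulation space.
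\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the nonlinear Schr\"o\-din\-ger equation
\begin{equation} \label{NLS}
u_t = i \Delta u + | u |^\alpha u
\end{equation}
on $\R^N$, in the $H^1$-subcritical range
\begin{equation} \label{fSub}
\alpha>0,\quad (N-2)\alpha<4 .
\end{equation}
Each $u_0\in H^1(\R^N)$ gives rise to a unique maximal solution $u\in C([0,\Tma),H^1(\R^N))$, see~\cite{Caz}, and $\|u(t)\|_{L^2}$ is nondecreasing. We say that $u$ \emph{blows up in infinite time} if $\Tma=\infty$ and $\|u(t)\|_{H^1}\to\infty$ as $t\to\infty$. We say that $u$ \emph{scatters} if $\Tma=\infty$ and $e^{-it\Delta}u(t)$ has a limit $u^+$ in $\Sigma=H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$.

Cazenave, Correia, Dickstein and Weissler~\cite{CCDW} showed that for $\alpha<\frac2N$ every nontrivial solution blows up, but their argument does not decide between finite and infinite time. Solutions with $\Tma<\infty$ were first obtained by Cazenave, Martel and Zhao~\cite{CMZ} for $\alpha\ge2$, then in~\cite{KM,Kita}, and in~\cite{CHM} in the whole range~\eqref{fSub}. On the other hand, for every $\alpha>\frac 2N$, Cazenave and Naumkin~\cite{CN} found a class of initial values whose solutions scatter.

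Two questions are left open by these works. Does infinite-time blowup ever occur? And, when $\alpha>\frac2N$, what lies between scattering and finite-time blowup? A hint is given at the end of~\cite[Section~2]{CCDW}, where the explicit solutions $\rho(t)e^{i|x|^2/4(t+t_0)}$ are computed. If $\alpha>\frac2N$, they are global exactly when $|\rho(0)|$ does not exceed a critical value. These solutions, however, have infinite mass at all times. Our aim is to address both questions for $H^1$ solutions. Throughout, we set
\begin{equation} \label{fGam}
\gamma=\frac{N\alpha}{2}-1 .
\end{equation}

We begin with the existence of infinite-time blowup, with an explicit profile.

\begin{thm} \label{eThm1}
Assume~\eqref{fSub} and $\alpha>\frac2N$. Given an even integer $k$, let
\begin{equation} \label{fU0}
U_0(t,x)=t^{-\frac1\alpha}e^{i\frac{|x|^2}{4t}}f\bigl(t^{-1+\frac\gamma k}x\bigr),\qquad
f(x)=\Bigl(\frac\alpha\gamma+\alpha|x|^k\Bigr)^{-\frac1\alpha}.
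\end{equation}
If $k$ is sufficiently large, then equation~\eqref{NLS} has a solution $u\in C(\R,H^1(\R^N))$ such that
\begin{equation} \label{fThm1}
\|u(t)-U_0(t)\|_{L^2}\lesssim t^{-\frac12}\|U_0(t)\|_{L^2}
\end{equation}
as $t\to\infty$. In particular, $u$ blows up in infinite time, and
\[
t^{-\gamma(\frac1\alpha-\frac N{2k})}\|u(t)\|_{L^2}\longrightarrow\|f\|_{L^2}.
\]
\end{thm}

Our main result shows that this behavior is the borderline between the two others. To state it, we fix $n>\frac N2+1$ and denote by $\Prof$ the set of $\phi\in C^\infty(\R^N,\C)$ such that
\begin{equation} \label{fProf}
\inf_{x\in\R^N}\langle x\rangle^n|\phi(x)|>0,\qquad \sup_{x\in\R^N}\langle x\rangle^n|\partial^\beta\phi(x)|<\infty\quad\text{for all }\beta .
\end{equation}
A set $\Bset\subset\Prof$ is called \emph{bounded} if each of these conditions holds uniformly on $\Bset$. We consider the initial values
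\begin{equation} \label{fData}
u_0=A\,e^{i\frac{b|x|^2}{4}}\phi,\qquad A>0,\quad \phi\in\Prof .
\end{equation}
For fixed $A$ and large $b$, these are the scattering data of~\cite{CN}. Here we fix $b$ and let $A$ take all positive values.

\begin{thm} \label{eThm2}
Assume $\frac2N<\alpha<\frac4N$ and let $\Bset\subset\Prof$ be bounded. There exists $b_0$ such that for all $b\ge b_0$ and $\phi\in\Bset$, there is a number $A_*=A_*(\phi,b)>0$,
\begin{equation} \label{fAstar}
\alpha A_*^\alpha\|\phi\|_{L^\infty}^\alpha=b\gamma\,(1+O(b^{-1})),
\end{equation}
for which the solution $u$ of~\eqref{NLS} with initial value~\eqref{fData} behaves as follows.
\begin{enumerate}[{\rm (i)}]
\item \label{eThm2:1} If $A<A_*$, then $u$ scatters. Moreover, $\|u^+\|_{L^2}\to\infty$ as $A\uparrow A_*$.
\item \label{eThm2:2} If $A=A_*$, then $u$ blows up in infinite time and $\|u(t)\|_{L^2}\gtrsim t^{\gamma(\frac1\alpha-\frac N4)}$. There is a continuous function $W\ge0$, whose zero set is compact and nonempty, such that
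\begin{equation} \label{fProfile}
|u(t,x)|=\Bigl(\frac{\gamma}{\alpha t}\Bigr)^{\frac1\alpha}\Bigl[1+(1+bt)^\gamma\, W\Bigl(\frac{x}{1+bt}\Bigr)\Bigr]^{-\frac1\alpha}(1+o(1))
\end{equation}
as $t\to\infty$, uniformly in $x\in\R^N$.
\item \label{eThm2:3} If $A>A_*$, then $\Tma<\infty$ and $\|u(t)\|_{L^\infty}\approx(\Tma-t)^{-\frac1\alpha}$ as $t\uparrow\Tma$. Moreover, as $A\downarrow A_*$,
\begin{equation} \label{fCrit}
1+b\Tma\approx\Bigl(\frac A{A_*}-1\Bigr)^{-\frac1\gamma}.
\end{equation}
\end{enumerate}
In addition, there exist $m$ and $C$ such that
\begin{equation} \label{fLip}
\Bigl|\frac{A_*(\phi_1,b)}{A_*(\phi_2,b)}-1\Bigr|\le C\|\phi_1-\phi_2\|_{H^m},\qquad \phi_1,\phi_2\in\Bset,\quad b\ge b_0.
\end{equation}
\end{thm}

The same estimates show that the lower bound on $\alpha$ cannot be relaxed.

\begin{thm} \label{eThm3}
Assume $0<\alpha\le\frac2N$ and let $\Bset\subset\Prof$ be bounded. There exists $b_0$ such that for all $b\ge b_0$, $\phi\in\Bset$ and $A>0$, the solution of~\eqref{NLS} with initial value~\eqref{fData} blows up in finite time. Uniformly in $A$,
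\[
\alpha A^\alpha\|\phi\|_{L^\infty}^\alpha\int_0^{\Tma}(1+bt)^{-\frac{N\alpha}2}dt=1+O(b^{-1}).
\]
\end{thm}

\begin{rem} \label{eRem1}
A few comments are in order.
\begin{enumerate}[{\rm (i)}]
\item Theorem~\ref{eThm2} classifies all the solutions issued from the cone~\eqref{fData}, $\phi\in\Bset$. By~\eqref{fLip}, those that blow up in infinite time form a Lipschitz graph, with scattering on one side and finite-time blowup on the other.
\item The maxima of $|\phi|$ may be degenerate, and need not be isolated. Nevertheless, the limit of $t\|u(t)\|_{L^\infty}^\alpha$ at the threshold is always $\frac\gamma\alpha=\frac N2-\frac1\alpha$. The same constant appears in~\eqref{fU0}.
\item For $\alpha=\frac4N$, the pseudo-conformal transformation is a symmetry of~\eqref{NLS}, and Theorem~\ref{eThm1} is then essentially a reformulation of the constructions of~\cite{CMZ,CHM}. We do not identify the threshold when $\alpha\ge\frac4N$.
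\item It is expected in~\cite{CCDW} that for $\alpha<\frac2N$ \emph{every} nontrivial $H^1$ solution blows up in finite time. We do not prove this. Theorem~\ref{eThm3} only covers initial values of the form~\eqref{fData}. Lower bounds for the lifespan of small solutions, governed by the same ODE, are given in~\cite{SSY}.
\end{enumerate}
\end{rem}

As in~\cite{CW,CN}, we apply the pseudo-conformal transformation. It turns~\eqref{NLS} into $v_s=i\mu(s)\Delta v+|v|^\alpha v$ on an interval $[0,S)$, where the dispersion $\mu$ is small when $b$ is large. The three cases of Theorem~\ref{eThm2} correspond to $v$ remaining regular up to $S$, blowing up exactly at $S$, and blowing up before $S$.

The main task is thus to follow $v$ \emph{forward} in time all the way to its singularity, without knowing the blow-up profile. The function $w=\frac1\alpha|v|^{-\alpha}$ satisfies $w_s\simeq-1$ as long as its second derivatives stay bounded. A direct estimate of $\nabla^2w$ diverges logarithmically. We show that the divergent term is cubic in $\nabla^2w$, and that it has a favorable sign because $w$ is positive. The loss of derivatives in this argument is compensated by an estimate of high order in a modulation space, which does not see the size of the blow-up set. Uniqueness of the threshold then follows from a comparison lemma. Theorem~\ref{eThm1}, by contrast, is obtained by solving \emph{backwards} from an approximate solution, as in~\cite{Merle,CMZ}, with an iterated ansatz modeled on~\cite{CHM}.

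Cubic laws for the curvature of a blow-up profile are known for the complex Ginzburg-Landau equation with critical parameters, where they produce the scale $(T-t)^{\frac12}|\log(T-t)|^{\frac14}$, see~\cite{NZ,DNZ}. Amplitude and phase variables are combined with high-order estimates in~\cite{CHNW}. These works treat solutions near a given profile, for a parabolic equation. The use of nonvanishing solutions to cope with the limited smoothness of the nonlinearity comes from~\cite{CN}. Our function space is a weighted version of the algebra of~\cite{Sj}, on which the Schr\"o\-din\-ger group is known to be bounded~\cite{BGOR}.

The paper is arranged as follows. Section~\ref{sEq} introduces the transformed equation and its local theory. The main a priori estimates are in Section~\ref{sEst}, and the comparison lemma is in Section~\ref{sComp}. Theorems~\ref{eThm2} and~\ref{eThm3} are proved in Section~\ref{sThr}, and Theorem~\ref{eThm1} in Section~\ref{sInf}.

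\section{The nonautonomous equation} \label{sEq}

We write $g(z)=|z|^\alpha z$ and $p=\frac1\alpha$. Given $a,b>0$, let
\begin{equation} \label{fPC}
\begin{gathered}
u(t,x)=a(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}v(s,y),\\
s=a^\alpha\int_0^t(1+bt')^{-\frac{N\alpha}2}dt',\qquad y=\frac x{1+bt}.
\end{gathered}
\end{equation}
Then $t\in[0,\infty)$ corresponds to $s\in[0,S)$, where $S=\infty$ if $\gamma\le0$ and $S=a^\alpha/(b\gamma)$ if $\gamma>0$. Equation~\eqref{NLS} becomes
\begin{equation} \label{NLSv}
v_s=i\mu(s)\Delta v+g(v),
\end{equation}
with
\begin{equation} \label{fMu}
\mu(s)=a^{-\alpha}(1+bt)^{\gamma-1},\qquad\int_0^s\mu=\frac t{1+bt}\le\frac1b .
\end{equation}
Note that $\mu$ is nonincreasing if $\alpha\le\frac4N$. Since~\eqref{fPC} also maps linear solutions to linear solutions, we have
\begin{equation} \label{fPC2}
\|u(t)\|_{L^2}=a\|v(s)\|_{L^2},\qquad e^{-it\Delta}u(t)=a\,e^{i\frac{b|x|^2}4}e^{-i\frac t{1+bt}\Delta}v(s).
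\end{equation}

If $v$ does not vanish, we write
\begin{equation} \label{fW}
v=(\alpha w)^{-p}e^{i\theta},\qquad w=p|v|^{-\alpha},\qquad Z=\frac{\Delta v}v .
\end{equation}
Equation~\eqref{NLSv} is equivalent to the system
\begin{align}
w_s&=-1+\alpha\mu w\Im Z=-1+\mu(\alpha w\Delta\theta-2\nabla w\cdot\nabla\theta), \label{fEqw}\\
\theta_s&=\mu\Re Z=\mu(Q-|\nabla\theta|^2), \label{fEqth}
\end{align}
where
\begin{equation} \label{fQ}
Q=-p\frac{\Delta w}w+p(p+1)\frac{|\nabla w|^2}{w^2}.
\end{equation}

We now introduce the function spaces. We fix
\begin{equation} \label{fPar}
q=\frac{13}2,\qquad\nu=n+2p+q,
\end{equation}
and an integer $d>\nu+N$. Let $\chi\in C^\infty_c(\R^N)$ be real and even, with $\sum_{j\in\Z^N}\chi(\cdot-j)=1$, and let $\square_j$ be the Fourier multiplier with symbol $\chi(\cdot-j)$. A \emph{weight} is a Lipschitz function $\rho\ge1$ on $\R^N$. We denote by $E_\rho$ the Banach space of bounded functions $f$ such that
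\[
\|f\|_\rho=\sum_{j\in\Z^N}\|(\rho+|j|)^\nu\square_jf\|_{L^\infty}<\infty ,
\]
and we write $\|\nabla^kf\|_\rho=\max_{|\beta|=k}\|\partial^\beta f\|_\rho$. Note that $\|\overline f\|_\rho=\|f\|_\rho$.

\begin{lem} \label{eSpace}
The following estimates hold, with constants that depend on the weights only through an upper bound for their Lipschitz constants.
\begin{enumerate}[{\rm (i)}]
\item \label{eS1} $\|\rho^\nu f\|_{L^\infty}\le\|f\|_\rho\le C\sum_{|\beta|\le d}\|\rho^\nu\partial^\beta f\|_{L^\infty}$.
\item \label{eS2} $\|Ff\|_\rho\le C\|F\|_{W^{d,\infty}}\|f\|_\rho$.
\item \label{eS3} $\|e^{is\Delta}f\|_\rho\le C\|f\|_\rho$ for $|s|\le1$, and $e^{is\Delta}$ is strongly continuous on $E_\rho$.
\item \label{eS4} If $\rho'$ is a weight, $\lambda>0$ and $\rho'(\lambda y)\le M\rho(y)$, then $\|f(\cdot/\lambda)\|_{\rho'}\le C_{\lambda,M}\|f\|_\rho$.
\item \label{eS5} If $l<k<m$, $\eta>0$, and the derivatives of $f$ of order at most $m$ are in $E_\rho$, then $\|\nabla^kf\|_\rho\le\eta\|\nabla^mf\|_\rho+C_{m,\eta}\|\nabla^lf\|_\rho$.
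\end{enumerate}
\end{lem}

\begin{proof}
For $\xi\in\R^N$, let $[h]_\xi=\sum_{|\beta|\le d}\|(\rho+|\xi|)^\nu\partial^\beta h\|_{L^\infty}$. Integrating by parts $d$ times, we obtain
\[
|\square_j(e^{i\xi\cdot y}h)(y)|\le C\langle j-\xi\rangle^{-d}\sum_{|\beta|\le d}\int\langle y-y'\rangle^{-\nu-N-1}|\partial^\beta h(y')|\,dy' .
\]
Since $\rho(y)+|j|\le C(\rho(y')+|\xi|)\langle y-y'\rangle\langle j-\xi\rangle$ and $d>\nu+N$, this gives
\begin{equation} \label{fAtom}
\|e^{i\xi\cdot y}h\|_\rho\le C[h]_\xi .
\end{equation}
Conversely, write $\square_jf=e^{ij\cdot y}h_j$, and fix a Schwartz function $\Psi$ whose Fourier transform equals $1$ on the support of $\chi$. Then $h_j=\Psi*h_j$, so that
\begin{equation} \label{fAtom2}
f=\sum_je^{ij\cdot y}h_j,\qquad\sum_j[h_j]_j\le C\|f\|_\rho .
\end{equation}
Property~\eqref{eS1} follows from $f=\sum\square_jf$ and~\eqref{fAtom} with $\xi=0$. Properties~\eqref{eS2} and~\eqref{eS4} follow by applying~\eqref{fAtom} to each term of~\eqref{fAtom2}. Next,
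\[
e^{is\Delta}\square_jf(y)=e^{i(j\cdot y-s|j|^2)}\bigl((e^{is\Delta}\Psi)*h_j\bigr)(y-2sj),
\]
and $\rho(y)+|j|\le C(\rho(y-2sj)+|j|)$ for $|s|\le1$. This proves the bound in~\eqref{eS3}. Each term is continuous in $s$, and continuity of the sum follows by dominated convergence. Finally, translations of length at most $1$ are uniformly bounded on $E_\rho$. Taylor's formula therefore yields $\|\nabla f\|_\rho\le C\eta\|\nabla^2f\|_\rho+C\eta^{-1}\|f\|_\rho$ for $0<\eta\le1$, and~\eqref{eS5} follows by iteration.
\end{proof}

Given an integer $m\ge2d+5$, we set
\[
\overline\rho=\jy^{\frac n\nu},\qquad Y=\{f;\ \partial^\beta f\in E_{\overline\rho}\text{ for }|\beta|\le m\},
\]
and we let $Y^+$ be the open set of $f\in Y$ such that
\[
\mathcal N(f)=\|f\|_Y+\|\jy^{-n}f^{-1}\|_{L^\infty}<\infty .
\]
By Lemma~\ref{eSpace}~\eqref{eS1}, $Y\hookrightarrow H^m(\R^N)\cap\Sigma$, and $\mathcal N$ is bounded on bounded subsets of $\Prof$.

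\begin{lem} \label{eLWP}
Let $\mu\in C^1([0,S))$ and $v_0\in Y^+$. Equation~\eqref{NLSv} has a unique maximal solution $v\in C([0,T),Y^+)$ with $v(0)=v_0$, where $T\le S$. It depends continuously on $v_0$ on compact subintervals of $[0,T)$. If $T<S$, then $\mathcal N(v(s))$ is unbounded. Moreover, $\|g(f)\|_Y$ is bounded in terms of $\mathcal N(f)$.
\end{lem}

\begin{proof}
Let $|\beta|\le m$. We expand $\partial^\beta g(f)$ and single out in each term a derivative of highest order. Thus $\partial^\beta g(f)$ is a sum of terms $F\partial^{\beta'}f$ and $F\partial^{\beta'}\overline f$ with $|\beta'|\le m$. Here $F$ is a function of $f$ and of its derivatives of order at most $\frac m2$, which is homogeneous of degree $\alpha$ and smooth for $f\ne0$. Since $\frac m2+d\le m$, the map $f\mapsto F$ is bounded and Lipschitz, with values in $W^{d,\infty}$, on every convex subset of $Y^+$ on which $\mathcal N$ is bounded. By Lemma~\ref{eSpace}~\eqref{eS2}, the same holds for $g$, with values in $Y$.

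By Lemma~\ref{eSpace}~\eqref{eS3}, the group $e^{is\Delta}$ acts on $Y$, and $\|\jy^n(e^{is\Delta}f-f)\|_{L^\infty}\le C|s|\,\|f\|_Y$ for $|s|\le1$. Hence the contraction principle applies to Duhamel's formula in a set of the form
\[
\|v(s)\|_Y\le C\|v_0\|_Y,\qquad\|\jy^n(v(s)-v_0)\|_{L^\infty}\le\tfrac12\inf\jy^n|v_0| .
\]
The existence time depends on $v_0$ only through $\mathcal N(v_0)$, and the conclusions follow in the usual way.
\end{proof}

\section{Estimates for small dispersion} \label{sEst}

Given a solution $v$ as in Lemma~\ref{eLWP}, we define $w$ by~\eqref{fW} and we set
\[
w_0=w(0,\cdot),\qquad\tau(s)=\min_yw(s,y)=p\|v(s)\|_{L^\infty}^{-\alpha},\qquad\Core=\{w_0\le3\}.
\]
The following proposition holds for every $\alpha>0$.

\begin{prop} \label{eMain}
Let $\Bset\subset\Prof$ be bounded. For every sufficiently large $m$, there exist $\varepsilon_0,K_0>0$ with the following property. Suppose that $v_0\in\Bset$ satisfies
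\begin{equation} \label{fNorm}
\tfrac34\le\min w_0\le\tfrac54 ,
\end{equation}
and that $\mu\in C^1([0,S))$ is positive and nonincreasing, with
\begin{equation} \label{fSmall}
\int_0^{\min\{S,\frac12\}}\mu\le\varepsilon\le\varepsilon_0 .
\end{equation}
Then $T\le\frac32$, and on $[0,T)$
\begin{gather}
|w_s+1|\le K_0\mu w_0, \label{fM1}\\
|\tau(s_2)-\tau(s_1)+s_2-s_1|\le K_0\int_{s_1}^{s_2}\mu,\qquad s_1\le s_2, \label{fM2}\\
|\nabla^kv|\le K_0|v|\tau^{-\frac k2},\qquad1\le k\le m. \label{fM3}
\end{gather}
The minimum of $w(s)$ is attained only in $\Core$, and $w\ge\frac13w_0$ outside $\Core$. Finally, either $\tau(s)\to0$ as $s\uparrow T$, or else $T=S$ and $\mathcal N(v(s))$ is bounded.
\end{prop}

\begin{proof}
We use a local and a global length scale,
\[
r(s,y)=\min\{w(s,y),1\}^{\frac12},\qquad\ell(s)=\min_yr(s,y),
\]
and we set
\[
D_k=\ell^{-k}\Bigl(\frac\ell r\Bigr)^{\min\{k,q\}} .
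\]
Thus $D_k=r^{-k}$ for $k\le6$, $D_jD_k\le D_{j+k}$, and $1\le D_k\le\ell^{-k}$. We assume that
\begin{equation} \label{fBoot}
|\nabla^kv|\le K|v|D_k,\qquad1\le k\le m,
\end{equation}
on an interval $[0,s^*]\subset[0,T)$. We will show that if $\varepsilon$ is small, depending on $m$ and $K$, then~\eqref{fBoot} holds with a constant independent of $K$.

The constants $C$, and those implicit in $\approx$, depend only on $N,\alpha,n,\Bset$. The constants $C_k$ and $C_m$ may also depend on their index. Only the constants $C_K$ depend on both $m$ and $K$. We note that $w_0\approx\jy^{n\alpha}$, so that $\Core$ lies in a fixed ball. Also, $|\nabla^kw_0|\le C_kw_0$ and $|\nabla^k\theta(0)|\le C_k$ for $k\ge1$. By~\eqref{fSmall}, $\mu(s)\le2\varepsilon$ for $s\ge\frac12$.

\Step1 Estimates of $w$.\quad
By~\eqref{fEqw} and~\eqref{fBoot}, $|w_s+1|\le C_K\mu\max\{w,1\}$. As long as $s\le\frac32$, we have $\int_0^s\mu\le3\varepsilon$, and Gronwall's inequality gives $\max\{w,1\}\le3w_0$. Hence
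\begin{equation} \label{fS1a}
|w_s+1|\le C_K\mu w_0,\qquad|w-w_0+s|\le C_K\varepsilon w_0 .
\end{equation}
Since $w>0$, it follows from~\eqref{fNorm} that $s^*<\frac32$. We also deduce that $w\ge\frac13w_0\ge1$ outside $\Core$, that $w\le4$ in $\Core$, and that the minimum of $w$ is attained only in $\Core$. Therefore~\eqref{fM2} holds with the constant $C_K$. Moreover, $w\ge\frac15$ for $s\le\frac12$, and
\begin{equation} \label{fS1b}
-2\le w_s\le-\tfrac12\quad\text{in }\Core\text{ for }s\ge\tfrac12 .
\end{equation}
Consequently, for $0\le s'\le s\le s^*$,
\begin{gather}
r(s')^2\approx r(s)^2+s-s',\qquad\ell(s')^2\approx\ell(s)^2+s-s', \label{fS1c}\\
w\approx w_0r^2,\qquad|v|\approx\jy^{-n}r^{-2p}. \label{fS1d}
\end{gather}

\Step2 Integration of the derivatives in time.\quad
We claim that
\begin{equation} \label{fS2a}
\begin{aligned}
\int_0^s\mu D_{k+2}&\le C_k\varepsilon D_k(s)&&\text{if }k\ge1,\\
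\int_0^s\mu r^2D_{k+2}&\le C_k\varepsilon r(s)^2D_k(s)&&\text{if }k\ge3 .
\end{aligned}
\end{equation}
The times $s'\le\frac12$ contribute at most $C_k\varepsilon$, which is acceptable. For the other times, we use $\mu\le2\varepsilon$ and~\eqref{fS1c}. With $\sigma=s-s'$, $j=\min\{k+2,q\}$, and $r,\ell$ evaluated at time $s$, the two integrands are bounded by $C_k\varepsilon$ times
\[
(r^2+\sigma)^{\iota-\frac j2}(\ell^2+\sigma)^{-\frac{k+2-j}2},\qquad\iota=0\text{ and }\iota=1\text{ respectively}.
\]
If $k>q$, we bound the first factor by its value at $\sigma=0$ and integrate the second one. If $k<q$, then $\frac{k+2-j}2<1$, and we may replace $\ell$ by $0$. The integral over $\sigma>0$ then converges because $k>2\iota$, and it equals $C_kr^{2\iota-k}$. This proves~\eqref{fS2a}.

It follows from~\eqref{fBoot} that $|\nabla^kw|\le C_KwD_k$ and $|\nabla^k\theta|\le C_KD_k$ for $1\le k\le m$, and that $|\nabla^kZ|\le C_KD_{k+2}$ for $k\le m-2$. Differentiating~\eqref{fEqw}-\eqref{fEqth}, we obtain for $1\le k\le m-2$
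\begin{equation} \label{fS2b}
|\partial_s\nabla^kw|\le C_K\mu wD_{k+2},\qquad|\partial_s\nabla^k\theta|\le C_K\mu D_{k+2}.
\end{equation}
We integrate these inequalities using~\eqref{fS1c}--\eqref{fS2a}:
\begin{align}
|\nabla^k\theta|&\le C_k+C_K\varepsilon D_k,&&1\le k\le m-2, \label{fS2c}\\
|\nabla^kw|&\le C_kw_0+C_K\varepsilon wD_k,&&3\le k\le m-2, \label{fS2d}\\
|\nabla^kw|&\le Cw_0+C_K\varepsilon w_0r^{-2},&&k=1,2. \label{fS2e}
\end{align}

\Step3 The Hessian of $w$.\quad
We prove that
\begin{equation} \label{fHess}
|\nabla^2w|\le Cw_0 .
\end{equation}
Let $\eta\in(0,\frac14)$ be small, depending on $m$ and $K$, and let $\varepsilon\le\eta$ be small, depending also on $\eta$. Where $w\ge\eta^2$, estimate~\eqref{fHess} follows from~\eqref{fS2e}. We now work in the region $\{w\le\eta^2\}$. There $y\in\Core$, $s>\frac12$ and $w=r^2$, so that by~\eqref{fS2c}-\eqref{fS2d}
\begin{equation} \label{fS3a}
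\sum_{k=1}^6w^{\frac k2}|\nabla^k\theta|+\sum_{k=3}^6w^{\frac k2-1}|\nabla^kw|\le C_K\eta .
\end{equation}
We set
\[
H=\nabla^2w,\qquad h=\tr H,\qquad z=w^{-\frac12}|\nabla w|,\qquad\Theta=\sum_{k=1}^4w^{\frac k2}|\nabla^k\theta| ,
\]
and we recall that $|H|+z\le C_K$.

We first show that $H$ is almost nonnegative:
\begin{equation} \label{fS3b}
H\ge-C_K\eta^{\frac23}I .
\end{equation}
Let $\eta_1=C_K\eta$ be a bound for $w^{\frac12}|\nabla^3w|$ in the region. Suppose that $H(s,y)$ has an eigenvalue $-\lambda<0$ with $\lambda^{\frac32}>8\eta_1$. Choose a unit eigenvector $e$ such that $f(\sigma)=w(s,y+\sigma e)$ satisfies $f'(0)\le0$, and let $[0,\sigma_1)$ be the maximal interval on which $f''<-\frac\lambda2$. On this interval $0<f\le f(0)-\frac\lambda4\sigma^2$. Hence the segment stays in the region, and $\sigma_1\le2(f(0)/\lambda)^{\frac12}$. By concavity, $f(\sigma)\ge f(0)(1-\sigma/\sigma_1)$, so that
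\[
|f''(\sigma_1)-f''(0)|\le\eta_1\int_0^{\sigma_1}f^{-\frac12}\le2\eta_1\sigma_1f(0)^{-\frac12}\le4\eta_1\lambda^{-\frac12}<\frac\lambda2 .
\]
This contradicts $f''(\sigma_1)=-\frac\lambda2$, and proves~\eqref{fS3b}.

It remains to bound $h$ from above. Taking the Laplacian of~\eqref{fEqw} and using~\eqref{fS3a}, we obtain
\begin{equation} \label{fS3c}
\begin{gathered}
h_s=\mu F+O\bigl(C_K\mu w^{-1}\Theta(z+\eta)\bigr),\\
F=\alpha h\Delta\theta+\alpha w\Delta^2\theta-4H:\nabla^2\theta .
\end{gathered}
\end{equation}
To remove the term $\mu F$, we introduce
\[
\Lop f=\alpha wh\Delta f+\frac\alpha2w^2\Delta^2f-4wH:\nabla^2f,\qquad G=\Lop\theta .
\]
Then $|G|+w|F|\le C_K\Theta$. Equation~\eqref{fEqw} also gives $|w_s+1|+w|H_s|\le C_K\mu\Theta$. Using~\eqref{fEqth} and~\eqref{fS3a}, we deduce that
\begin{equation} \label{fS3d}
G_s=w_sF+\Lop\theta_s+O(w|H_s|\,|\nabla^2\theta|)=-F+\mu\Lop Q+O(C_K\mu w^{-1}\eta).
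\end{equation}

By~\eqref{fQ}, $w\Lop Q$ is a polynomial in the quantities $w^{\frac k2-1}\nabla^kw$, $1\le k\le6$. Up to an error $C_K(z+\eta)$, we may therefore compute it as if $w(y+y')=w+q_1$, where $q_1=\frac12Hy'\cdot y'$. In that case, with $q_2=|Hy'|^2$,
\[
Q(y+y')=-\frac{ph}w+\frac{phq_1+p(p+1)q_2}{w^2}-\frac{phq_1^2+2p(p+1)q_1q_2}{w^3}+O(|y'|^6).
\]
Let $h_j=\tr H^j$. Since $\Delta^2(q_1^2)=2h^2+4h_2$ and $\Delta^2(q_1q_2)=4hh_2+8h_3$, we find at $y'=0$
\begin{align*}
w^2\nabla^2Q&=phH+2p(p+1)H^2,\\
w^3\Delta^2Q&=-p(2h^3+4hh_2)-2p(p+1)(4hh_2+8h_3).
\end{align*}
The terms $h^3$ cancel in $\Lop Q$, because $\alpha p=1$, and we obtain
\begin{equation} \label{fS3e}
w\Lop Q=-P(H)+O(C_K(z+\eta)),\qquad P(H)=(6p+4)hh_2+8(p+1)^2h_3 .
\end{equation}
Estimates~\eqref{fS3c}--\eqref{fS3e} yield
\begin{equation} \label{fS3f}
(h+\mu G)_s\le\mu'G-\frac{\mu^2}wP(H)+C_K\frac{\mu(\mu+\Theta)}w(z+\eta).
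\end{equation}

We now fix $y$ and an interval $[s_1,s_2]$ on which $w\le\eta^2$ and $h\ge1$. The largest eigenvalue of $H$ is at least $\frac1N$, so that $P(H)\ge4N^{-3}$ by~\eqref{fS3b} if $\eta$ is small. By~\eqref{fS1b} and~\eqref{fS2b}, $\Theta_s\le-\frac\Theta{4w}+C_K\frac\mu w$ almost everywhere. Multiplying by $\mu$ and using $\mu'\le0$, we see that
\begin{equation} \label{fS3g}
\int_{s_1}^{s_2}\frac{\mu\Theta}w\le C_K\varepsilon+C_K\int_{s_1}^{s_2}\frac{\mu^2}w .
\end{equation}
Next, $|\partial_s\nabla w|\le C_K\varepsilon w^{-\frac12}$ by~\eqref{fS2b}. Integrating from $s$ to $s_2$ gives
\[
z(s)\le C_K\Bigl(\frac{w(s_2)}{w(s)}\Bigr)^{\frac12}+C_K\eta .
\]
Moreover, $\int_{s_1}^{s_2}w(s_2)^{\frac12}w^{-\frac32}\le4$ by~\eqref{fS1b}, and $|\mu G|+\int_{s_1}^{s_2}|\mu'G|\le C_K\varepsilon$ because $\mu$ is monotone. Integrating~\eqref{fS3f} and applying~\eqref{fS3g}, we conclude that
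\[
h(s_2)\le h(s_1)+C_K\varepsilon+(C_K\eta-4N^{-3})\int_{s_1}^{s_2}\frac{\mu^2}w\le h(s_1)+1 .
\]
For fixed $y$, the times at which $w\le\eta^2$ form an interval, by~\eqref{fS1b}, and $h\le C$ at its left endpoint. Therefore $h\le C$ on the whole interval. Together with~\eqref{fS3b}, this proves~\eqref{fHess}.

At a point where $w\le1$, we apply Taylor's formula with an increment of length $w^{\frac12}$ in the direction of $-\nabla w$. Since $w$ is positive, \eqref{fHess} gives $|\nabla w|\le Cw^{\frac12}$. Where $w\ge1$, we use~\eqref{fS2e}. Combining these bounds with~\eqref{fS2c}, \eqref{fS2d} and~\eqref{fS1d}, we obtain $|\nabla^kw|\le C_kwD_k$ and $|\nabla^k\theta|\le C_kD_k$ for $1\le k\le m-2$. Hence
\begin{equation} \label{fLow}
|\nabla r|\le C,\qquad|\nabla^kv|\le C_k|v|D_k,\quad1\le k\le m-2 .
\end{equation}
We stress that these constants depend neither on $K$ nor on $m$.

\Step4 The derivatives of order $m-1$ and $m$.\quad
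Let $\lambda_j=4^{-j}$. Set $s_0=0$, and for $j\ge1$ define $s_j>\frac12$ by $\ell(s_j)=\lambda_j$, as long as this value is reached. These times divide $[0,s^*]$ into intervals $I_j$ with left endpoint $s_j$. By Step~1, on $I_j$,
\[
\ell\approx\lambda_j,\qquad r\approx r(s_j,\cdot),\qquad|I_j|\le C\lambda_j^2,\qquad\int_{I_j}\mu\le C\varepsilon\lambda_j^2\le\lambda_j^2 .
\]
The function
\[
V_j(s,y)=\lambda_j^{2p}v(s_j+\lambda_j^2s,\lambda_jy)
\]
thus solves an equation of the form~\eqref{NLSv}, on an interval of length at most $C$, with a dispersion of integral at most $1$. We define
\[
R_j(y)=1+\lambda_j^{-1}r(s_j,\lambda_jy),\qquad\rho_j=\langle\lambda_jy\rangle^{\frac n\nu}R_j^{1-\frac n\nu}.
\]
We have $R_j\le2\lambda_j^{-1}$ and $|\nabla R_j|\le C$, and $\nabla R_j$ vanishes unless $\lambda_jy\in\Core$. It follows that $\rho_j$ is a weight with $|\nabla\rho_j|\le C$. Moreover, $\rho_{j+1}(4y)\le C\rho_j(y)$. By~\eqref{fPar}, \eqref{fS1d} and~\eqref{fLow},
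\begin{equation} \label{fS4a}
|V_j|\le C,\qquad|V_j|R_j^{-q}\approx\rho_j^{-\nu},\qquad|\nabla^kV_j|\le C_k|V_j|R_j^{-\min\{k,q\}}
\end{equation}
for $k\le m-2$. Let $l=m-d-2$, so that $l>d+2>q$. Lemma~\ref{eSpace}~\eqref{eS1} gives
\begin{equation} \label{fS4b}
\|\nabla^lV_j\|_{\rho_j}\le C_m .
\end{equation}

Let $|\beta|=m$. Fa\`a di Bruno's formula expresses $\partial^\beta g(V_j)$ as a sum of three kinds of terms.
\begin{itemize}
\item The leading term is $\partial_zg(V_j)\partial^\beta V_j+\partial_{\overline z}g(V_j)\partial^\beta\overline{V_j}$. By~\eqref{fS4a}, its coefficients are bounded in $W^{d,\infty}$ independently of $m$.
\item Some terms contain a derivative of order $k\in[l,m-1]$. The remaining factor then involves derivatives of order at most $d+2$, and it is bounded by $C_m$ in $W^{d,\infty}$, since $2d+2\le m-2$.
\item The other terms only contain derivatives of order less than $l$. By~\eqref{fS4a}, these terms and their derivatives of order at most $d$ are bounded by $C_m|V_j|^{1+\alpha}R_j^{-q}\le C_m\rho_j^{-\nu}$.
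\end{itemize}
Let $X_j(s)=\|\nabla^mV_j(s)\|_{\rho_j}$, which is continuous by Lemma~\ref{eSpace}~\eqref{eS4}. Lemma~\ref{eSpace}~\eqref{eS1}, \eqref{eS2}, \eqref{eS5} and~\eqref{fS4b} yield
\[
\|\nabla^mg(V_j)\|_{\rho_j}\le CX_j+C_m\sum_{k=l}^{m-1}\|\nabla^kV_j\|_{\rho_j}+C_m\le(C+1)X_j+C_m .
\]
By Duhamel's formula, Lemma~\ref{eSpace}~\eqref{eS3} and Gronwall's inequality,
\begin{equation} \label{fS4c}
\sup_sX_j(s)\le CX_j(0)+C_m .
\end{equation}
Now $V_{j+1}(0,y)$ is the value of $4^{-2p}V_j(s,y/4)$ at the final time. Applying Lemma~\ref{eSpace}~\eqref{eS4} to the derivatives of order $m$, we deduce that
\[
X_{j+1}(0)\le C4^{-m}X_j(0)+C_m .
\]
Since $C$ is independent of $m$, we may assume that $C4^{-m}\le\frac12$. As $X_0(0)\le C_m$, it follows from~\eqref{fS4c} that $X_j(s)\le C_m$ for all $j$ and $s$. By~\eqref{fS4b} and Lemma~\ref{eSpace}~\eqref{eS5}, also $\|\nabla^{m-1}V_j\|_{\rho_j}\le C_m$. In view of~\eqref{fS4a}, this gives $|\nabla^kv|\le C_m|v|D_k$ for $k=m-1,m$.

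\Step5 Conclusion.\quad
We have shown that~\eqref{fBoot} implies the same estimate with a constant $C_m$ in place of $K$. We may assume that the estimate with $C_m$ holds at $s=0$. We fix $K=2C_m$, and then $\varepsilon_0$. The best constant in~\eqref{fBoot} is a continuous function of $s$, because $v\in C([0,T),Y^+)$. Hence~\eqref{fBoot} holds on $[0,T)$. This proves~\eqref{fM3}, and~\eqref{fM1}-\eqref{fM2} follow from Step~1.

By~\eqref{fM2}, $\tau$ has a limit as $s\uparrow T$. If this limit is positive, there are only finitely many intervals $I_j$. Step~4 and Lemma~\ref{eSpace}~\eqref{eS4} then bound $\|\nabla^mv\|_{\overline\rho}$. The lower derivatives are bounded by~\eqref{fLow} and Lemma~\ref{eSpace}~\eqref{eS1}, \eqref{eS5}. Together with~\eqref{fS1d}, this bounds $\mathcal N(v)$, and $T=S$ by Lemma~\ref{eLWP}.
\end{proof}

Estimate~\eqref{fM3} with $k=1$ shows that $|v|\gtrsim\tau^{-p}$ on a ball of radius $\tau^{\frac12}$. Therefore,
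\begin{equation} \label{fMass}
\|v(s)\|_{L^2}\gtrsim\tau(s)^{\frac N4-\frac1\alpha}.
\end{equation}

\section{Comparison with a threshold solution} \label{sComp}

In this section we assume $\frac2N<\alpha<\frac4N$, that is, $0<\gamma<1$. We choose $a^\alpha=b\gamma$ in~\eqref{fPC}, so that $S=1$. Setting $\sigma=1-s$, $\kappa=\frac1\gamma-1>0$ and $\varepsilon=\frac1b$, we have
\begin{equation} \label{fSig}
\sigma=(1+bt)^{-\gamma},\qquad\mu=\gamma^{-1}\varepsilon\sigma^\kappa .
\end{equation}
We consider solutions of~\eqref{NLSv} whose initial values lie in a given bounded subset of $\Prof$ and satisfy~\eqref{fNorm}. We fix $m$ large enough for Proposition~\ref{eMain} to apply, and such that
\begin{equation} \label{fm}
\frac2{m-N/2}\Bigl(C_0+\frac N4\Bigr)\le\frac\kappa2,\qquad\text{where }C_0=3(1+p).
\end{equation}
From now on the constants may depend on $m$, but not on $b$, which is assumed to be large. We also fix $R$ such that $\Core\subset\{|y|\le R\}$ for all these initial values.

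By~\eqref{fM2}, the limit
\[
\Lambda(v)=\lim_{s\uparrow T}\,[\tau(s)-(1-s)]
\]
exists, and
\begin{equation} \label{fLam}
|\tau(s)-\sigma-\Lambda(v)|\le C\int_s^T\mu\le C\varepsilon\sigma^{1+\kappa}.
\end{equation}
In particular,
\begin{equation} \label{fLam0}
\Lambda(v)=\min w_0-1+O(\varepsilon),\qquad|\Lambda(v)|\le\tfrac13 .
\end{equation}
The last assertion of Proposition~\ref{eMain} shows that
\begin{equation} \label{fSign}
\begin{cases}
T=1\text{ and }\mathcal N(v)\text{ is bounded}&\text{if }\Lambda(v)>0,\\
T=1+\Lambda(v)\text{ and }\tau(s)\to0&\text{if }\Lambda(v)\le0 .
\end{cases}
\end{equation}
The next lemma describes $\Lambda$ near one of its zeros.

\begin{lem} \label{eComp}
Let $v_1,v_2$ be two solutions as above, with $\Lambda(v_1)=0$. Set $\Lambda=\Lambda(v_2)$, $\delta=\|v_2(0)-v_1(0)\|_{H^m}$ and $\omega=w_2(0)-w_1(0)$. Then
\[
\inf_{|y|\le R}\omega-C\varepsilon(\delta+|\Lambda|)\le\Lambda\le\sup_{|y|\le R}\omega+C\varepsilon(\delta+|\Lambda|).
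\]
\end{lem}

\begin{proof}
Let $\psi=v_2-v_1$. We work on the interval $I=\{s\in[0,1);\ \sigma\ge2|\Lambda|\}$, on which both solutions are defined. By~\eqref{fLam}, for $j=1,2$,
\begin{equation} \label{fC0}
\frac\sigma3\le\tau_j\le2\sigma,\qquad\frac1{\tau_j}\le\frac1\sigma+C\frac{|\Lambda|}{\sigma^2}+C\sigma^{\kappa-1}\quad\text{on }I .
\end{equation}

\Step1 A rough estimate in $H^m$.\quad
For $|\beta|=k\le m$, we claim that
\begin{equation} \label{fC1}
|\partial^\beta(g(v_2)-g(v_1))|\le\frac{C_0}\sigma|\partial^\beta\psi|+C\sum_{l<k}\sigma^{-1-\frac{k-l}2}|\nabla^l\psi| .
\end{equation}
For $k=0$, this follows from
\begin{equation} \label{fC2}
|g(v_2)-g(v_1)|\le(1+\alpha)\max_j|v_j|^\alpha|\psi|\le(1+p)\max_j\tau_j^{-1}|\psi| .
\end{equation}
Let $k\ge1$. At a point where $|\psi|\le\frac12|v_1|$, we apply the mean value theorem along $v_1+\lambda\psi$, $0\le\lambda\le1$. These functions have modulus comparable to $|v_1|$, and their derivatives of order $l$ are bounded by $C|v_1|\sigma^{-\frac l2}$, by~\eqref{fM3}. The coefficient of $\partial^\beta\psi$ is estimated as in~\eqref{fC2}. At a point where $|\psi|>\frac12|v_1|$, we have $|v_1|+|v_2|\le5|\psi|$, and~\eqref{fM3} gives $|\partial^\beta g(v_j)|\le C\sigma^{-1-\frac k2}|\psi|$. This proves~\eqref{fC1}.

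Since the linear flow is unitary, Gronwall's inequality and induction on $k$ yield
\begin{equation} \label{fC3}
\|\nabla^k\psi\|_{L^2}\le C\delta\sigma^{-C_0-\frac k2},\qquad k\le m .
\end{equation}

\Step2 A sharp estimate in $L^\infty$.\quad
Let $X(s)=\sup_{[0,s]}\sigma^{1+p}\|\psi\|_{L^\infty}$. We apply the Gagliardo-Nirenberg inequality
\[
\|\Delta\psi\|_{L^\infty}\le C\|\psi\|_{L^\infty}^{1-\vartheta}\|\nabla^m\psi\|_{L^2}^\vartheta,\qquad\vartheta=\frac2{m-N/2}.
\]
Since $\frac{\vartheta m}2=1+\frac{\vartheta N}4$, it follows from~\eqref{fC3} and~\eqref{fm} that
\[
\|\Delta\psi\|_{L^\infty}\le C(X+\delta)\sigma^{-2-p-\frac\kappa2}.
\]
On the other hand, $\partial_s|\psi|\le(1+p)\max_j\tau_j^{-1}|\psi|+\mu|\Delta\psi|$ by~\eqref{fC2}. The last two terms in~\eqref{fC0} have bounded integrals over $I$, so that
\[
X(s)\le C\delta+C\varepsilon(X(s)+\delta)\int_0^1\sigma^{\frac\kappa2-1}d\sigma .
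\]
Hence $X\le C\delta$, and
\begin{equation} \label{fC4}
\|\psi\|_{L^\infty}\le C\delta\sigma^{-1-p},\qquad\|\Delta\psi\|_{L^\infty}\le C\delta\sigma^{-2-p-\frac\kappa2}\quad\text{on }I .
\end{equation}

\Step3 Comparison of the minima.\quad
Fix $s_1\in I$, and let $y$ be a point of minimum of $w_1(s_1)$ or of $w_2(s_1)$. Then $|y|\le R$. By~\eqref{fM1} and~\eqref{fC0}, $\max_j|v_j(s,y)|\approx\sigma^{-p}$ for $0\le s\le s_1$. We recall that
\[
\partial_sw_j=-1+\mu\Im(|v_j|^{-\alpha}v_j^{-1}\Delta v_j).
\]
If $|\psi(s,y)|\le\frac12\max_j|v_j(s,y)|$, then by the mean value theorem, \eqref{fM3} and~\eqref{fC4},
\[
|\partial_s(w_2-w_1)(s,y)|\le C\mu(\sigma^{1+p}|\Delta\psi|+\sigma^p|\psi|)\le C\varepsilon\delta\sigma^{\frac\kappa2-1}.
\]
Otherwise, \eqref{fC4} implies $\sigma\le C\delta$, and the same final bound follows from~\eqref{fM1}. Integrating, we obtain
\[
|(w_2-w_1)(s_1,y)-\omega(y)|\le C\varepsilon\delta .
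\]
The number $\tau_2(s_1)-\tau_1(s_1)$ lies between the values of $(w_2-w_1)(s_1)$ at a point of minimum of $w_2(s_1)$ and at a point of minimum of $w_1(s_1)$. By~\eqref{fLam}, it equals $\Lambda+O(\varepsilon(1-s_1))$. The result follows by letting $1-s_1\downarrow2|\Lambda|$.
\end{proof}

\section{Proof of Theorems~\ref{eThm2} and~\ref{eThm3}} \label{sThr}

Let $u_0$ be given by~\eqref{fData}, and set
\[
M=\alpha A^\alpha\|\phi\|_{L^\infty}^\alpha .
\]
Under the transformation~\eqref{fPC}, $v_0=a^{-1}A\phi$ and $\min w_0=a^\alpha/M$. We will always choose $a$ so that~\eqref{fNorm} holds. Then $v_0$ stays in a bounded subset of $\Prof$ which depends only on $\Bset$. Since $\alpha<\frac4N$, it follows from~\eqref{fMu} that Proposition~\ref{eMain} applies with $\varepsilon=\frac1b$, for every $A$, as soon as $b$ is large. The function $u$ defined by~\eqref{fPC} is continuous with values in $\Sigma$, so it is the $H^1$ solution of~\eqref{NLS}. We record two observations.

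\begin{enumerate}[{\rm (a)}]
\item \label{oA} If $T<S$, then $\tau\to0$, so that $\|u(t)\|_{L^2}\to\infty$ by~\eqref{fPC2} and~\eqref{fMass}. Thus $\Tma$ is the finite time corresponding to $s=T$. By~\eqref{fM2}, $\tau(s)\approx T-s$ near $T$, which gives $\|u(t)\|_{L^\infty}\approx(\Tma-t)^{-\frac1\alpha}$.
\item \label{oB} If $T=S$ and $\mathcal N(v)$ is bounded, then $g(v)$ is bounded in $Y$. By Duhamel's formula, $\exp(-i(\int_0^s\mu)\Delta)v(s)$ converges in $Y\hookrightarrow\Sigma$ as $s\uparrow S$. By~\eqref{fPC2}, $u$ scatters.
\end{enumerate}

\begin{proof}[Proof of Theorem~$\ref{eThm3}$]
We take $a^\alpha=M$. Since $S=\infty$ and $T\le\frac32$, we are in case~\eqref{oA}. Estimate~\eqref{fM2} gives $T=1+O(b^{-1})$, which is the stated formula for $\Tma$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eThm2}$]
We proceed in three steps.

\Step1 Amplitudes far from the threshold.\quad
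Suppose that $b\gamma/M\notin[\frac34,\frac54]$. We take $a^\alpha=M$, so that $S=M/(b\gamma)$ and $\tau(s)=1-s+O(b^{-1})$. If $S<\frac45$, then $\tau$ stays away from $0$, and $u$ scatters by~\eqref{oB}. If $S>\frac43$, then $T\le1+O(b^{-1})<S$, and~\eqref{oA} applies.

\Step2 The threshold.\quad
Let $J$ be the compact interval of amplitudes $A$ such that $b\gamma/M\in[\frac34,\frac54]$. For $A\in J$ we take $a^\alpha=b\gamma$, as in Section~\ref{sComp}, and we write $\Lambda(A,\phi)=\Lambda(v)$. By~\eqref{fM2} and~\eqref{fSig}, $T-s\le2\tau(s)$, so that~\eqref{fLam} gives
\[
|\Lambda(A,\phi)-\tau(s)+1-s|\le C\min\{1-s,\tau(s)\},\qquad0\le s<T .
\]
For each $A$, the right-hand side tends to $0$ as $s\uparrow T$, by~\eqref{fSign}. For fixed $s<T$, the quantity $\tau(s)$ is defined and continuous for nearby amplitudes, by Lemma~\ref{eLWP}. Hence $\Lambda(\cdot,\phi)$ is continuous on $J$. By~\eqref{fLam0}, it has opposite signs at the endpoints of $J$. It therefore has a zero $A_*$, which satisfies~\eqref{fAstar}.

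Let $A=(1+\lambda)A_*\in J$. We apply Lemma~\ref{eComp} to the solutions with amplitudes $A_*$ and $A$. Then $\delta\le C|\lambda|$ and $\omega=((1+\lambda)^{-\alpha}-1)w_1(0)$. On $\{|y|\le R\}$, the function $\omega$ has the sign of $-\lambda$, and $|\omega|\approx|\lambda|$. For $b$ large, we conclude that
\begin{equation} \label{fRay}
\Lambda(A,\phi)\text{ has the sign of }A_*-A,\qquad|\Lambda(A,\phi)|\approx\Bigl|\frac A{A_*}-1\Bigr| .
\end{equation}

If $A<A_*$, then $u$ scatters, by~\eqref{fSign} and~\eqref{oB}. Moreover, $\|u^+\|_{L^2}\gtrsim a\Lambda^{\frac N4-\frac1\alpha}$ by~\eqref{fMass}, and this tends to infinity as $A\uparrow A_*$. If $A>A_*$, then $T=1+\Lambda<1$, and~\eqref{oA} applies. By~\eqref{fSig}, $(1+b\Tma)^{-\gamma}=|\Lambda|$, so that~\eqref{fCrit} follows from~\eqref{fRay}. Together with Step~1, this proves~\eqref{eThm2:1} and~\eqref{eThm2:3}.

If $A=A_*$, then $T=1$, so $u$ is global. By~\eqref{fLam}, $\tau\approx(1+bt)^{-\gamma}$, and the lower bound on $\|u(t)\|_{L^2}$ follows from~\eqref{fMass}. By~\eqref{fM1}, $w(s)$ converges locally uniformly as $s\uparrow1$ to a continuous function $W\ge0$, and
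\[
|w-\sigma-W|\le C\sigma^{1+\kappa}w_0 .
\]
We have $\min_\Core W=0$, and $W\ge\frac13w_0$ outside $\Core$. Thus the zero set of $W$ is compact and nonempty, and $w=(\sigma+W)(1+O(\sigma^\kappa))$ uniformly in $y$. Since
\[
|u|^{-\alpha}=\frac\alpha{b\gamma}(1+bt)^{1+\gamma}w ,
\]
this proves~\eqref{fProfile}.

\Step3 Proof of~\eqref{fLip}.\quad
Let $A_j=A_*(\phi_j,b)$. By~\eqref{fAstar}, $A_1\approx A_2\approx a$, so we may assume that $\|\phi_1-\phi_2\|_{H^m}$ is small. Then $A_1$ belongs to the interval $J$ associated with $\phi_2$. We apply Lemma~\ref{eComp} to the initial values $a^{-1}A_1\phi_1$ and $a^{-1}A_1\phi_2$. Since $|\omega|\le C\delta$ on $\{|y|\le R\}$, we obtain $|\Lambda(A_1,\phi_2)|\le C\|\phi_1-\phi_2\|_{H^m}$. It remains to apply~\eqref{fRay} to $\phi_2$.
\end{proof}

\section{Proof of Theorem~\ref{eThm1}} \label{sInf}

We use~\eqref{fPC} with $a=b=1$, we rename $1+t$ as $t$, and we take $\sigma=S-s$ as the time variable. Thus
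\begin{equation} \label{fI0}
u=t^{-\frac N2}e^{i\frac{|x|^2}{4t}}v\Bigl(\sigma,\frac xt\Bigr),\qquad\sigma=\frac{t^{-\gamma}}\gamma,\qquad\mu=(\gamma\sigma)^{\frac1\gamma-1}.
\end{equation}
The function $U_0$ in~\eqref{fU0} corresponds to $v=(\alpha\Omega)^{-p}$, where $\Omega=\sigma+|y|^k$. Let $J$ be a large integer, depending only on $N$ and $\alpha$, to be chosen below. We assume that $k$ is even and so large that
\begin{equation} \label{fI1}
\vartheta:=\frac1\gamma-\frac2k\ge\frac1{2\gamma},\qquad k\vartheta>2J+4,\qquad kp>\frac N2+2 .
\end{equation}

\Step1 An approximate solution.\quad
We write $F=O_l(\sigma^c)$ if $|\nabla^iF|\lesssim\sigma^{c-\frac ik}$ for $0\le i\le l$, for all $y\in\R^N$ and all small $\sigma>0$. We note that $|\nabla^i\Omega|\lesssim\Omega\sigma^{-\frac ik}$ for all $i$. Hence
\begin{equation} \label{fI2}
\Bigl|\nabla^i\frac{\Omega(\sigma')}{\Omega(\sigma)}\Bigr|\lesssim(\sigma')^{-\frac ik},\qquad0<\sigma'\le\sigma .
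\end{equation}
To a pair of real functions $\xi=(\zeta,\theta)$ we associate $w=\Omega(1+\zeta)$, and then $v$ and $Z$ by~\eqref{fW}. In view of~\eqref{fEqw}-\eqref{fEqth}, we set
\[
\Phi(\xi)=\Bigl(-\frac\alpha\Omega\int_0^\sigma\mu w\Im Z\,d\sigma',\ -\int_0^\sigma\mu\Re Z\,d\sigma'\Bigr).
\]
Suppose that $\xi,\widetilde\xi=O_{l+2}(\sigma^\vartheta)$ and $\xi-\widetilde\xi=O_{l+2}(\sigma^c)$, where $c>0$ and $l<k\vartheta$. Then
\[
Z=O_l(\sigma^{-\frac2k}),\qquad Z-\widetilde Z=O_l(\sigma^{c-\frac2k}),
\]
and the same holds for $(1+\zeta)Z$. Using~\eqref{fI0} and~\eqref{fI2}, we deduce that
\[
\Phi(\xi)=O_l(\sigma^\vartheta),\qquad\Phi(\xi)-\Phi(\widetilde\xi)=O_l(\sigma^{c+\vartheta}).
\]
Let $\xi_0=0$ and $\xi_j=\Phi(\xi_{j-1})$. By induction, $\xi_j-\xi_{j-1}=O_{2J+4-2j}(\sigma^{j\vartheta})$ for $1\le j\le J$. By construction, the function $v_J$ associated with $\xi_J$ satisfies
\[
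\begin{split}
\frac{\partial_sv_J-i\mu\Delta v_J-g(v_J)}{v_J}&=\mu\Bigl(\Im Z_J-\frac{w_{J-1}}{w_J}\Im Z_{J-1}\Bigr)+i\mu\Re(Z_{J-1}-Z_J)\\
&=O(\mu\sigma^{J\vartheta-\frac2k}).
\end{split}
\]
Let $U$ correspond to $v_J$ through~\eqref{fI0}, and let $\mathcal E=U_t-i\Delta U-g(U)$. Since $\|\jy^2v_J\|_{L^2}\lesssim\sigma^{-p}$, it follows from~\eqref{fI1} that for large $t$
\begin{gather}
|U-U_0|\lesssim t^{-\frac12}|U_0|,\qquad\int_t^\infty\|\mathcal E\|_{L^2}\lesssim t^{\gamma p-\frac J2}, \label{fI3}\\
\|U(t)\|_{H^2}+\|g(U(t))\|_{L^2}\lesssim t^{\gamma(1+p)}. \label{fI4}
\end{gather}

\Step2 Solving backwards.\quad
We use the following facts, established in~\cite[Proposition~2.1 and its proof]{CMZ}. Every $H^1$ solution of~\eqref{NLS} extends to all earlier times, and its $H^1$ norm is a nondecreasing function of $t$. Moreover, $\Re[(g(z_1)-g(z_2))(\overline{z_1}-\overline{z_2})]\ge0$ for $z_1,z_2\in\C$. This last inequality shows that if $u$ is a solution, and if $\widetilde u\in C(H^1)\cap C^1(H^{-1})$ solves~\eqref{NLS} up to an error $\widetilde{\mathcal E}$, then
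\begin{equation} \label{fI5}
\|u(t)-\widetilde u(t)\|_{L^2}\le\|u(t')-\widetilde u(t')\|_{L^2}+\int_t^{t'}\|\widetilde{\mathcal E}\|_{L^2},\qquad t\le t'.
\end{equation}

For large $j$, let $u_j\in C((-\infty,2^j],H^1(\R^N))$ be the solution such that $u_j(2^j)=U(2^j)$. By~\eqref{fI3} and~\eqref{fI5},
\begin{equation} \label{fI6}
\|u_j(t)-U(t)\|_{L^2}\lesssim t^{\gamma p-\frac J2}
\end{equation}
for large $t\le2^j$. Applying~\eqref{fI5} again, we obtain
\begin{equation} \label{fI7}
\sup_{t\le2^j}\|u_{j+1}(t)-u_j(t)\|_{L^2}\lesssim2^{j(\gamma p-\frac J2)}.
\end{equation}

Next, we apply~\eqref{fI5} to $u_j$ and the constant function $\widetilde u=U(2^j)$, and then to $u_j$ and its translates in time. This gives
\[
\|\partial_tu_j(t)\|_{L^2}\le\|i\Delta U(2^j)+g(U(2^j))\|_{L^2},\qquad t\le2^j .
\]
By~\eqref{fSub}, there exists $\varsigma\in(0,1)$ such that $H^{1-\varsigma}\hookrightarrow L^{\alpha+2}$. By duality, $\|g(u_j)\|_{H^{\varsigma-1}}\lesssim\|u_j\|_{H^1}^{\alpha+1}$. Using the equation and~\eqref{fI4}, we deduce that
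\begin{equation} \label{fI8}
\sup_{t\le2^j}\|u_j(t)\|_{H^{1+\varsigma}}\lesssim2^{jL},\qquad L=(1+\alpha)\gamma(1+p).
\end{equation}

Since $\varsigma$ and $L$ depend only on $N$ and $\alpha$, we may fix $J$ such that
\[
\varsigma\Bigl(\frac J2-\gamma p\Bigr)\ge L+2 .
\]
Interpolating between~\eqref{fI7} and~\eqref{fI8}, we obtain
\[
\sup_{t\le2^j}\|u_{j+1}(t)-u_j(t)\|_{H^1}\lesssim2^{-j}.
\]
Therefore $u_j$ converges in $H^1(\R^N)$, locally uniformly in $t$, to a solution $u\in C(\R,H^1(\R^N))$ of~\eqref{NLS}, which satisfies~\eqref{fI6}. Finally,
\[
\|U_0(t)\|_{L^2}=t^{\gamma(\frac1\alpha-\frac N{2k})}\|f\|_{L^2}\longrightarrow\infty ,
\]
and~\eqref{fThm1} follows from~\eqref{fI3} and~\eqref{fI6}. \qed

\end{document}
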